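\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\SU}{{\mathcal U}}
\newcommand{\Cl}{\operatorname{Cl}}
\newcommand{\Sing}{\operatorname{Sing}}
\newcommand{\Per}{\operatorname{Per}}
\newcommand{\chain}{\rightsquigarrow}

\newtheorem{theorem}{Theorem}
\newtheorem*{main1}{Theorem A}
\newtheorem*{main2}{Theorem B}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\newtheorem{definition}[theorem]{Definition}

\title{A pointwise dichotomy for higher dimensional flows}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that every chain recurrence class of a $C^1$ generic vector field either is multi-singular hyperbolic or consists {\em entirely} of points accumulated by periodic orbits of different Morse indices. Nothing is assumed about the dimension, the singularities or the other classes. This improves the dichotomy of Arbieto and Morales \cite{am} and its later extensions, which provide only one such point.
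\end{abstract}

\maketitle

\section{Introduction}

\noindent
A {\em star flow} is a vector field with a $C^1$ neighborhood in which all closed orbits are hyperbolic. Liao and Ma\~n\'e asked how much hyperbolicity this property forces. It gives Axiom A for diffeomorphisms \cite{h0} and for flows without singularities \cite{gw}, but the Lorenz attractor shows that singularities change the answer. In dimension three, Morales and Pacifico \cite{mp} proved that a generic vector field is singular-Axiom A unless it has infinitely many sinks or sources. In higher dimensions, Arbieto and Morales \cite{am} replaced the sinks and sources by a {\em point accumulated by periodic orbits of different Morse indices}. They conjectured that a generic vector field without such a point is sectional-Axiom A, and they proved it when the singularities accumulated by periodic orbits have codimension one (see also \cite{ams}).

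The hyperbolic side of this dichotomy is now well understood. A generic vector field without such a point is a star flow \cite{am}. Its chain recurrence classes are multi-singular hyperbolic \cite{bl}, and they are sectional-hyperbolic up to flow-reversing when their singularities have a common index \cite{sgw}. An example of da Luz \cite{dl} shows that the weaker notion is needed in dimension five. Very recently Li, Pacifico, Yang, Yang and Zheng \cite{lpyyz}, building on \cite{pyy}, proved that these classes are finite in number and that the nontrivial ones are homoclinic classes. So the conjecture holds up to dimension four, and it holds in all dimensions once sectional hyperbolicity is replaced by multi-singular hyperbolicity.

The other side has remained as it was in \cite{am}. The known criteria for the hyperbolicity of a class require control of the periodic orbits near {\em all} of its points \cite{sgw}, \cite{bl}, \cite{blj}. When hyperbolicity fails they therefore yield a single point, about which nothing else is known. This leaves the following question.

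\begin{question}
\label{q}
For a $C^1$ generic vector field, do the points accumulated by periodic orbits of different Morse indices fill the whole non-hyperbolic part of the nonwandering set?
\end{question}

In this paper we answer it in the affirmative. In other words, if the periodic orbits passing near {\em one} point of a class have the same index, then the whole class is multi-singular hyperbolic. We now give the precise statements.

Let $M$ be a closed Riemannian $n$-manifold, $n\geq3$, and let $\mathcal X^1$ be the space of $C^1$ vector fields on $M$. A property is {\em $C^1$-generic} if it holds on a residual subset of $\mathcal X^1$. The flow of $X\in\mathcal X^1$ is written $X_t$. A {\em closed orbit} is a periodic orbit or a singularity. The {\em Morse index} of a hyperbolic closed orbit is the dimension of its contracting subbundle, and a singularity has {\em codimension one} if its index is $1$ or $n-1$. With $\Per_i(X)$ the union of the hyperbolic periodic orbits of index $i$, the points accumulated by periodic orbits of different Morse indices form the compact set
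$$
D(X)=\bigcup_{i\neq j}\Cl(\Per_i(X))\cap \Cl(\Per_j(X)).
$$
By a {\em class} we mean a chain recurrence class. It is {\em nontrivial} if it is not a closed orbit. Generically, the classes form a partition of the nonwandering set \cite{bc}.

At a regular point $y$ let $N_y=T_yM/\mathbb RX(y)$. The derivative of the flow induces the {\em linear Poincar\'e flow} $\psi_t$ on this bundle. We write $m(\cdot)$ for the minimal norm. An invariant splitting $N^s\oplus N^u$ is {\em dominated} if $\|\psi_t|N^s\|/m(\psi_t|N^u)$ tends to zero at a uniform exponential rate. We use the notion of \cite{bl} in the form given in \cite{clyz}.

\begin{definition}
\label{def}
A class $C$ is {\em multi-singular hyperbolic} if it is a hyperbolic closed orbit or satisfies the following for some $i$.
\begin{enumerate}
\item Over $C\setminus\Sing(X)$ there is a dominated splitting $N^s\oplus N^u$ with $\dim N^s=i$.
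\item Each singularity $\sigma\in C$ has an invariant splitting $E^{ss}\oplus E^c\oplus E^{uu}$ of dimensions $i$, $1$, $n-1-i$. The eigenvalue $\chi_c$ on $E^c$ is nonzero, and the eigenvalues on $E^{ss}$ (resp. $E^{uu}$) have real part less than $-|\chi_c|$ (resp. greater than $|\chi_c|$). Moreover, $W^{ss}(\sigma)\cap C=\{\sigma\}$ if $\chi_c<0$, and $W^{uu}(\sigma)\cap C=\{\sigma\}$ if $\chi_c>0$.
\item There are $c,t_0>0$ such that $\|\psi_t|N^s_y\|<e^{-ct}$ and $m(\psi_t|N^u_y)>e^{ct}$ whenever $t>t_0$ and $y,X_t(y)\in C$ lie outside a fixed isolating neighborhood of the singularities.
\end{enumerate}
\end{definition}

A singularity as in (2) is called {\em Lorenz-like} if $\chi_c<0$ and {\em reverse Lorenz-like} otherwise.

\begin{main1}
Every chain recurrence class $C$ of a $C^1$-generic vector field $X$ satisfies (only) one of the following properties:
\begin{enumerate}
\item every point of $C$ is accumulated by hyperbolic periodic orbits of different Morse indices;
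\item $C$ is multi-singular hyperbolic.
\end{enumerate}
In the second case $C\cap D(X)=\emptyset$. Thus $D(X)$ is exactly the union of the classes which are not multi-singular hyperbolic.
\end{main1}

Two things are not claimed in (1). We do not prove that the periodic orbits lie in $C$, nor that one pair of indices serves for all the points of $C$.

The closest earlier result is a theorem of Wang \cite{wang} on diffeomorphisms: a generic non-hyperbolic homoclinic class contains periodic orbits with a Lyapunov exponent close to zero. As there, the difficulty is that the connecting lemmas do not control the time an orbit spends in a given region. From \cite{wang} we borrow the use of weak sets, of asymptotic connections (which go back to \cite{c}) and of the generic continuity of Pliss points. We also use Liao's sifting argument \cite{liao2}, the analysis of singularities in \cite{lgw} and, as in \cite{bl}, a correction of the expansion rate by the speed of the flow. The new work concerns singularities. Near them the invariant manifolds of Pliss points degenerate, and the failure of hyperbolicity may be carried by a measure whose support contains one. We show that in these cases the singularity itself can be used to enter and to leave a long non-expanding orbit segment.

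Recall that an invariant compact set is {\em sectional-hyperbolic} if its singularities are hyperbolic and the tangent flow has a dominated splitting $E^s\oplus E^{cu}$ over it, with $E^s$ contracted and with area expanded on every plane of $E^{cu}$. In the setting of \cite{am} our result takes the following form.

\begin{main2}
Let $C$ be a class of a $C^1$-generic vector field $X$, and suppose that some point of $C$ is not in $D(X)$. Then $C$ is hyperbolic or sectional-hyperbolic up to flow-reversing, unless it contains singularities of two different indices and none of codimension one. This exception does not occur if $n\leq4$, or if the singularities accumulated by periodic orbits have codimension one.
\end{main2}

The dichotomy of \cite{am} corresponds to the case $D(X)=\emptyset$, in which $X$ is a star flow and so has finitely many classes, all transitive \cite{lpyyz}.

\section{Proofs}

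\noindent
A {\em segment} is a piece of orbit. Integrals and averages along a segment are taken with respect to time. For a compact set $U$ we write $p\chain_U q$ if, for every $\delta>0$, some $\delta$-pseudo-orbit in the $\delta$-neighborhood of $U$ goes from the $\delta$-neighborhood of $p$ to that of $q$. A single segment counts as a pseudo-orbit. This relation is closed and transitive. We omit $U$ when $U=M$.

We start by recalling two perturbation results.

\begin{lemma}[\cite{h}, \cite{wx}, \cite{w2}]
\label{connect}
Let $z$ be neither singular nor periodic for $Y\in\mathcal X^1$, and let $\epsilon>0$. There is $L>0$ such that every neighborhood of $Y_{[0,L]}(z)$ contains open sets $O\subset\Delta$, with $z\in O$, having the following property for every $Z$ which is $C^1$-close enough to $Y$ on $\Delta$.

Given a $Z$-segment from $p\notin\Delta$ to $O$ and a $Z$-segment from $O$ to $q\notin\Delta$, there is $Z'$, $\epsilon$-close to $Z$ and equal to $Z$ outside $\Delta$, with a segment from $p$ to $q$. This segment consists of an initial part, contained in the union of $\Delta$ and the first segment, and a final part, contained in the union of $\Delta$ and the second. The duration of each part is bounded in terms of the duration of the corresponding segment.
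\end{lemma}

The last two sentences record how the proofs produce the new segment, namely by short-cuts inside $\Delta$; compare \cite[Theorem 5]{c}. We call $\Delta$ a {\em forward box} at $z$ and $O$ its {\em center}. Reversing time gives {\em backward boxes}.

\begin{lemma}[\cite{bc}, \cite{c}]
\label{bc}
If the closed orbits of $Y$ are hyperbolic and $p\chain_Uq$, then there are $Z_m\to Y$ and $Z_m$-segments from $p_m\to p$ to $q_m\to q$ contained in the $1/m$-neighborhood of $U$.
\end{lemma}

As is customary (see e.g. \cite{gy}), we use the results of \cite{bc}, \cite{c} in their versions for flows. From now on $X$ is generic, and we assume that $X$ and $-X$ have the following properties.

\begin{itemize}
\item[(G1)] The closed orbits are hyperbolic.
\item[(G2)] If $p\chain q$, there are $X$-segments from points arbitrarily near $p$ to points arbitrarily near $q$. Every compact invariant chain transitive set other than a singularity is a Hausdorff limit of periodic orbits \cite{bc}, \cite{c}.
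\item[(G3)] If $V$ belongs to a fixed countable basis of $M$ and $X$ is a limit of fields $Y$ with $\Per_j(Y)\cap V\neq\emptyset$, then $\Per_j(X)\cap V\neq\emptyset$.
\item[(G4)] Let $W$ be the stable manifold, or a strong stable manifold, of a singularity $\sigma$ in a class $C$, and let $q\in W\cap C\setminus\{\sigma\}$. Then the orbits through any neighborhood of $q$ in $W$ accumulate on every point of $C$.
\item[(G5)] $X$ is a continuity point of countably many upper semicontinuous maps, which are specified in the proof of Proposition \ref{noweak}.
\end{itemize}

Properties (G3) and (G5) are direct Baire arguments. So is (G4). Indeed, for $x\in C$ off the orbit of $q$, (G2) and a backward box at $q$ make the orbit of $q$ pass near $x$ after a small perturbation, and the existence of such an orbit in the continuation of $W$ is an open condition.

The next two lemmas produce orbits which stay for a long time near a given compact invariant set $K$ without singularities. Write $K(r)$ for the closed $r$-neighborhood of $K$. We call $r$ {\em admissible} if no closed orbit contained in $K(r)$ has a point at distance $r$ from $K$. If the closed orbits are hyperbolic, all but countably many small $r$ are admissible.

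\begin{lemma}
\label{entry}
Let $Y$ be a vector field with hyperbolic closed orbits, $K$ a compact invariant set without singularities, $U$ an open neighborhood of $K$, and $O$ an open set disjoint from $\Cl(U)$. Suppose that $p,z\in O$, that $\alpha(z)\subset K$, and that $p\chain y$ for some $y\in\alpha(z)$. Then every neighborhood of $Y$ contains fields $Z_m$ with segments from $O$ to $O$ whose durations tend to infinity and which lie in $U$ except for a bounded time at each end.
\end{lemma}

\begin{proof}
Take an admissible $r$ with $K(r)\subset U$. Take $u$ in the backward orbit of $z$ such that the backward orbit of $u$ stays at distance less than $r$ from $K$. Put
$$
\Sigma=\{y\in K(r): y\chain_{K(r)}u\},\qquad \Sigma_0=\{y\in\Sigma:\operatorname{dist}(y,K)=r\}.
$$
A point $q\in\Sigma_0$ is not in the backward orbit of $u$. Hence the pseudo-orbits from $q$ to $u$ are arbitrarily long, and the forward orbit of $q$ lies in $K(r)$. It follows that $q$ is neither singular nor periodic, and that its forward orbit misses the compact set $K\cup Y_{(-\infty,0]}(z)$. These pseudo-orbits accumulate only on $\Sigma$, so $q\chain_\Sigma u$.

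Cover $\Sigma_0$ by the centers of finitely many forward boxes at points of $\Sigma_0$, with $\epsilon$ small. Choose the boxes inside $U$ and with closures disjoint from $K\cup Y_{(-\infty,0]}(z)$. Let $G$ be an open neighborhood of $\Sigma_0$ whose closure is covered by the centers.

Since $p\chain u$, Lemma \ref{bc} gives $Y^k\to Y$ and $Y^k$-segments from $p_k\to p$ to points tending to $u$. Let $A_k$ be the part of the $k$th segment up to its first point in $\Cl(G)$, or the whole segment if there is no such point. We claim that for some $\rho>0$ and all large $k$ the distance from $A_k$ to $\Sigma$ exceeds $2\rho$. Otherwise some points $y_k\in A_k$ accumulate on $y\in\Sigma$. As $A_k$ misses $G$, we have $y\notin\Sigma_0$. The last points before $y_k$ at distance $r$ from $K$ then accumulate on a point $q$ with $q\chain_{K(r)}y$. So $q\in\Sigma_0\subset G$, a contradiction. In particular $A_k$ ends in $\Cl(G)$.

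Let $\varphi$ be a smooth function equal to $0$ on the $\rho$-neighborhood of $\Sigma$ and to $1$ outside the $2\rho$-neighborhood. Now fix a large $k$. The segment $A_k$ ends in the center of the box $\Delta$ at some $q\in\Sigma_0$. By Lemma \ref{bc} there are $\tilde Y^m\to Y$ and $\tilde Y^m$-segments $B_m$ from $q_m\to q$ to $u_m\to u$, contained in $U$ and in the $\rho$-neighborhood of $\Sigma$. Both $A_k$ and $B_m$ are segments of $\varphi Y^k+(1-\varphi)\tilde Y^m$. Since $\varphi$ does not depend on $k$ or $m$, this field is as close to $Y$ as we wish.

Join $A_k$ to $B_m$ by Lemma \ref{connect}. The new segment has an initial part of bounded duration and a final part in $U$. Its duration tends to infinity, because the end of $B_m$ follows the backward orbit of $u$, outside $\Delta$, for longer and longer times. From $u_m$ it continues along the segment from $u$ to $z$ and reaches $O$.
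\end{proof}

The next lemma is a variant of \cite[Proposition 10]{c} and \cite[Proposition 2]{wang}.

\begin{lemma}
\label{exit}
Let $K$ be a compact $X$-invariant set without singularities, and let $O$ be a neighborhood of a point $x\notin K$ such that $y\chain x$ for some $y\in K$. Let $a$ be a point with $\omega(a)\subset K$ such that either $a\in K$ or $\alpha(a)\not\subset K$. Then there are fields $Y$ arbitrarily close to $X$ such that:
\begin{itemize}
\item the closed orbits of $Y$ are hyperbolic;
\item $Y$ and $X$ have the same $1$-jet along $F=K\cup X_{[0,\infty)}(a)$;
\item some $z\in O$ satisfies $\alpha_Y(z)\subset K$.
\end{itemize}
\end{lemma}

\begin{proof}
By (G2) there is a sequence of segments from points tending to $y$ to points tending to $x$. We choose inductively small admissible radii $r_j\downarrow0$, passing to a subsequence of the segments at each step. Let $u_j$ be the limit of the first points of the segments at distance $r_j$ from $K$. The backward orbit of $u_j$ lies in $K(r_j)$, so $u_j$ is not periodic. If $r_1$ is small, the hypothesis on $a$ shows that the orbit of $u_j$ misses $F$.

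Take a backward box $\Delta_j\subset K(2r_j)$ at $u_j$, with constant $2^{-j}\epsilon$, center $O_j$ and closure disjoint from $F$. Pieces of our segments give a segment $A_0$ from $O_1$ to a point $z\in O$, and segments $A_j\subset K(r_j)$ from $O_{j+1}$ to $O_j$. We choose $r_{j+1}$ so small that $K(2r_{j+1})$ misses $\Delta_1,\dots,\Delta_j$ and $A_0,\dots,A_{j-1}$. Only after that do we choose $\Delta_{j+1}$ and $A_j$.

Put $Y^0=X$ and $G_0=A_0$. Suppose that $G_{j-1}$ is a $Y^{j-1}$-segment from $O_j$ to $z$, and that $Y^{j-1}=X$ outside the first $j-1$ boxes. Then $A_j$ is also a $Y^{j-1}$-segment. Joining it to $G_{j-1}$ in $\Delta_j$ gives a field $Y^j$ and a segment $G_j\subset A_j\cup\Delta_j\cup G_{j-1}$ from $O_{j+1}$ to $z$. The fields $Y^j$ converge to a field $Y$ which is $\epsilon$-close to $X$ and has the same $1$-jet along $F$.

The part of $G_j$ after its last visit to $\Delta_{j+1}$ is a $Y$-segment. These parts start closer and closer to $K$, so they exhaust the backward $Y$-orbit of $z$, which is not periodic. Outside $K(2r_l)$ they are contained in $G_{l-1}$, and there $Y=Y^{l-1}$. So this orbit spends a finite time outside each $K(2r_l)$, and $\alpha_Y(z)\subset K$.

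It remains to make the closed orbits hyperbolic without changing the $1$-jet along the compact set $F'=F\cup Y_{(-\infty,0]}(z)$. The singularities and the periodic orbits in $K$ are hyperbolic, and no other periodic orbit meets $F'$. So the other periodic orbits of period at most $k$ form a compact set disjoint from $F'$. Gluing in a Kupka--Smale approximation near this set, by a cut-off function, makes all the closed orbits of period at most $k$ hyperbolic. The latter property is therefore open and dense among the nearby fields with the given $1$-jet along $F'$. Baire's theorem ends the proof.
\end{proof}

Now we fix a nontrivial class $C$ of $X$ which is not contained in $D(X)$. Our goal is to prove that it is multi-singular hyperbolic.

Every closed orbit in $C$ is accumulated by other points of $C$ lying in its stable manifold. So we can fix $x\in C\setminus D(X)$ which is neither singular nor periodic. By (G2), $x\in\Cl(\Per_i(X))$ for exactly one $i$. By (G3) and Franks' lemma there are neighborhoods $V$ of $x$ and $\SU$ of $X$ such that every periodic orbit $\gamma$ of every $Y\in\SU$ which meets $V$ is hyperbolic of index $i$. Shrinking $V$ and $\SU$, we can make the periods as large as we like.

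The estimates of Liao and Ma\~n\'e (\cite{liao1}, \cite{M}; see \cite[Section 2]{clyz}) apply to these orbits, since their proof uses only perturbations which preserve the orbit. We state them after averaging over the initial point. There are $\eta>0$ and an integer $T_*$ such that, after shrinking $\SU$, the hyperbolic splitting of each such $\gamma$ satisfies
\begin{equation}
\label{liao}
\frac{\|\psi_t|N^s\|}{m(\psi_t|N^u)}\leq e^{-2\eta t}\quad(t\geq T_*),\qquad
\operatorname{average}_\gamma\ \frac1T\log m(\psi_T|N^u)\geq\eta
\end{equation}
for all multiples $T$ of $T_*$. The same holds for $-Y$.

A field with hyperbolic singularities has only finitely many periodic sinks which contract at the period with given constants \cite{yz}. As $C$ is a limit of periodic orbits, we get $1\leq i\leq n-2$.

We identify a regular point $y$ with the unit vector $X(y)/\|X(y)\|$. Following \cite{lgw}, the flow extends to the unit tangent bundle, and $\psi_t$ extends as the map induced by $DX_t$ on $TM/\mathbb R\xi$, for each unit vector $\xi$. The {\em scaled} flow is $\psi^*_t=\psi_t/\|DX_t\xi\|$. Let $\hat\Lambda$ be the set of limits of unit vectors tangent to periodic orbits which meet $V$, for fields tending to $X$. By (\ref{liao}), $\psi_t$ has a dominated splitting of index $i$ over $\hat\Lambda$. By (G2), $\hat\Lambda$ contains $C\setminus\Sing(X)$. This proves item (1) of Definition \ref{def}.

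\begin{lemma}
\label{sing}
The singularities of $C$ satisfy item (2) of Definition \ref{def}.
\end{lemma}

\begin{proof}
Let $\sigma\in C$ have index $k$, and let $\chi_1\leq\dots\leq\chi_n$ be the real parts of the eigenvalues of $A=DX(\sigma)$. Reversing time if necessary, assume $k\geq i+1$. Let $W$ be the stable manifold of $\sigma$, or a strong stable manifold meeting $C\setminus\{\sigma\}$.

By (G4), both $W$ and $W^u(\sigma)$ accumulate on $x$. A box at $x$ thus gives a field close to $X$ with a homoclinic loop which meets $V$ and arrives along $W$. Replace the field by $A$ in a tiny ball around $\sigma$, and repair the loop away from $\sigma$. The loop now arrives along $e^{tA}a$ and leaves along $e^{tA}b$, where $a\in T_\sigma W$ and $b\in E^u$ can be taken outside any given proper subspaces. As $\tau\to\infty$, perturbations tending to zero close the segments
\begin{equation}
\label{passage}
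t\mapsto e^{tA}a+e^{(t-\tau)A}b,\qquad 0\leq t\leq\tau,
\end{equation}
along the loop into periodic orbits meeting $V$. Hence $\hat\Lambda$ contains a vector of $E^u$. Looking at the time when the two components of the velocity have equal norms, we see that it also contains a vector of $T_\sigma W\oplus E^u$ with both components nonzero.

We now use a result of \cite{lgw}, in the form given in \cite[Section 2]{clyz}. If a compact invariant set of directions at $\sigma$ meets $E^u$ and has a dominated splitting of index $i<k$, then $\chi_i<\chi_{i+1}$. Moreover, if $E^{ss}$ is the corresponding $i$-dimensional space, the set contains no vector of $E^{ss}\oplus E^u$ with both components nonzero. It follows that $W^{ss}(\sigma)\cap C=\{\sigma\}$.

Next take $W=W^s(\sigma)$ and generic $a,b$. Up to $o(\tau)$, the segment (\ref{passage}) consists of two periods, of durations $t_1$ and $t_2$, with $t_1|\chi_k|=t_2\chi_{k+1}$. In the first period its direction is near the sum of the generalized eigenspaces with real part $\chi_k$. In the second the same holds for $\chi_{k+1}$. Over such a space, with real part $\chi_j$, the singular values of $\psi_T$ grow uniformly at the rates $\chi_l$, $l\neq j$. The $(i+1)$th smallest singular value is at least $m(\psi_T|N^u)$. Its rate is $\chi_{i+1}<0$ in the second period, and also in the first if $k>i+1$. So (\ref{liao}), with $T$ large, forces $k=i+1$ and $t_1\chi_{k+1}+t_2\chi_k>0$. The last inequality says that $\chi_{k+1}>|\chi_k|$.
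\end{proof}

It remains to prove item (3). By symmetry we only have to deal with $N^u$. We first introduce some functions which measure its expansion.

Let $\sigma\in C$ be Lorenz-like, so that $E^{uu}=E^u$. Let $\chi_u$ be the smallest real part on $E^u$, and let $E^{wu}$ be the corresponding sum of generalized eigenspaces. Denote by $S_\sigma$ the unit sphere of $E^c\oplus E^u$. The flow on $S_\sigma$ has two sources, the unit vectors of $E^c$, and all its other orbits tend to the sphere of $E^u$. For a reverse Lorenz-like $\sigma$, let $S_\sigma$ be the unit sphere of $E^{ss}\oplus E^c$.

By Lemma \ref{sing} and the invariance of cone fields near $\sigma$, all limit directions at $\sigma$ of orbits in $C$ lie in $S_\sigma$. The same holds for periodic orbits converging to $C$. So the union $\hat C$ of $C\setminus\Sing(X)$ and the spheres $S_\sigma$ is compact and invariant. The splitting $N^s\oplus N^u$ extends to a dominated splitting over $\hat C$. Over a Lorenz-like $S_\sigma$ it is given by $E^{ss}$ and $(E^c\oplus E^u)/\mathbb R\xi$.

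Fix a rational $g\in(0,\eta)$ such that, at each singularity of $C$, the number $2g$ is smaller than $|\chi_c|$ and than the gaps in item (2) of Definition \ref{def}. Put $\lambda=g/20$. To each Lorenz-like singularity associate $\kappa\in(1,2)$ by
$$
\chi_c+(\kappa-1)\chi_u=4\lambda .
$$
For a large multiple $T$ of $T_*$, define on $\hat C$ the continuous functions
$$
s=\frac1T\log\|\psi^*_T|N^s\|,\qquad w=\frac1T\log m(\psi_T^*|N^u),\qquad h(\xi)=\frac1T\log\|DX_T\xi\| .
$$
For any field, let $e^{T\beta}$ be the $(i+1)$th smallest singular value of its map $\psi_T^*$. The function $\beta$ is continuous in the field and in the unit vector. By (\ref{liao}), its average is at least $\eta$ on every periodic orbit of $Y\in\SU$ which meets $V$.

We fix $T$ so large that the following hold.
\begin{itemize}
\item[(E1)] On $\hat C$ one has $s<w-g$ and $\beta<w+\lambda$.
\item[(E2)] On a Lorenz-like $S_\sigma$ one has $s<-g$ and $w+\kappa h>3\lambda$. At the two sources, $w>g$ and $h<-g$. On the sphere of $E^u$, $h>g$. On the sphere of $E^{wu}$, $w+\kappa h<5\lambda$.
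\item[(E3)] On a reverse Lorenz-like $S_\sigma$ one has $w>g$.
\end{itemize}
All of these are immediate from the domination and the eigenvalues, except for the bounds on $w+\kappa h$. To obtain those, note that $w+h\geq\chi_c-o(1)$ as $T\to\infty$. Also $w+2h\geq\chi_c+\chi_u-o(1)$, because $w+2h$ is an expansion rate of area in $E^c\oplus E^u$. Hence
$$
w+\kappa h=(2-\kappa)(w+h)+(\kappa-1)(w+2h)\geq4\lambda-o(1),
$$
with asymptotic equality on the sphere of $E^{wu}$.

Fix a box $\Delta$ at $x$, with center $O$, and a neighborhood $\SU_1$ of $X$. We require that Lemma \ref{connect} applies to all $Z\in\SU_1$ and produces fields $Z'\in\SU$. We take $\Delta$ so thin and $\SU_1$ so small that every orbit of $X$, or of such a $Z'$, which meets $\Cl(\Delta)$ also meets $V$.

Let $B$ be a union of small closed balls around the Lorenz-like singularities of $C$, disjoint from $\Cl(\Delta)$. They are so small that the inequalities in (E2) persist at the nearby directions of $C\cap B$. Define the {\em depth} $d$ to be $0$ outside $B$, and in $B$ put
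$$
d(y)=\kappa\,\rho\Bigl(-\frac1T\int_0^T\log\|X(X_t(y))\|\,dt\Bigr).
$$
Here $\rho$ is a $C^1$ function with $0\leq\rho'\leq1$, which vanishes up to a large number $r_0$ and has $\rho'=1$ beyond $r_0+1$. With $\dot d$ the derivative along the flow, set
$$
v=w-\dot d .
$$
In $B$ the function $v$ is a convex combination of $w$ and $w+\kappa h$, and it equals the latter near the singularities. So $v$ extends continuously to $\hat C$, and on $C$ we have
\begin{equation}
\label{v}
s\leq v-g,\qquad s<-g\ \text{ in }B,\qquad v>3\lambda\ \text{ near }\Sing(X).
\end{equation}

\begin{definition}
A {\em weak set} is a compact invariant chain transitive set $K\subset C$ without singularities such that $\int w\,d\nu<4\lambda$ for every invariant probability measure $\nu$ on $K$.
\end{definition}

A measure is {\em regular} if it gives no mass to the singularities. All our contradictions will come from the next lemma.

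\begin{lemma}
\label{close}
\begin{enumerate}
\item[(a)] There is no sequence of $Z_m$-segments from $O$ to $O$, with $Z_m\in\SU_1$, whose durations tend to infinity, which meet $\Cl(\Delta)$ only within a bounded time of their ends, and on which the average of $\beta$ is at most $7\lambda+o(1)$.
\item[(b)] Weak sets miss $V$. So does the support of any regular ergodic measure $\mu$ on $C$ with $\int w\,d\mu\leq0$.
\item[(c)] For every weak set $K$ there are neighborhoods $U_K$ of $K$ and $\SU_K\subset\SU_1$ of $X$, with $\Cl(U_K)\cap\Cl(\Delta)=\emptyset$, having the following property. There is no sequence of $Z_m$-segments from $O$ to $O$, with $Z_m\in\SU_K$, whose durations tend to infinity and which lie in $U_K$ except for a bounded time at each end.
\item[(d)] Let $z\in C$ be regular and $\ell<4\lambda$. If the integrals of $w-\ell$ over the segments of the forward orbit of $z$ are bounded above, then $\omega(z)$ is a weak set.
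\end{enumerate}
\end{lemma}

\begin{proof}
(a) Apply Lemma \ref{connect} to the last and the first pieces of the segment, taken of bounded duration. We get a periodic orbit which meets $V$ and coincides with the segment except for a bounded time. The average of $\beta$ on it is at most $7\lambda+o(1)<\eta$, which is impossible.

(b) Approximate the weak set by periodic orbits using (G2), and approximate $\mu$ by periodic measures of nearby fields using the ergodic closing lemma \cite{M}, \cite{w1}. By (E1), the averages of $\beta$ on these orbits are eventually less than $5\lambda$. So the orbits cannot meet $V$.

(c) By (b), $K$ misses $\Cl(\Delta)$. The averages of $\beta$ over the segments of some fixed large duration in $K$ are less than $5\lambda$. This persists near $K$ and for nearby fields, so (a) applies.

(d) The bound passes to the closure of the forward orbit. If this closure contained a singularity, it would contain a regular point of its stable manifold. Along the orbit of that point, $w>g$ eventually, by (E2) or (E3). This is impossible. Finally, $\omega$-limit sets are chain transitive, and every invariant measure $\nu$ on $\omega(z)$ has $\int w\,d\nu\leq\ell$.
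\end{proof}

Next we explain how to glue segments. Fix a rational $\theta_0>0$ smaller than the angles between $N^s$ and $N^u$ on $\hat C$. A {\em string} of a field $Y$ is a regular segment, possibly half-infinite, with a $\psi_t$-invariant splitting $E\oplus F$ such that $\dim E=i$, the angle is at least $\theta_0$, and $s\leq w-g$. Here $s$ and $w$ are computed from $E$ and $F$. Segments in $C$ are strings. By the usual cone argument, so are the segments whose directions stay near some $S_\sigma$, with a splitting close to that of $\hat C$.

A string is {\em contracting} if $\int s\leq1-\lambda t$ on each initial part of duration $t$. It is {\em expanding} if $\int w\geq\lambda t$ on each final part of duration $t$. Two points $y,y'$ with splittings {\em $\delta$-match} if $\operatorname{dist}(y,y')\leq\delta\|Y(y)\|$ and the splittings are $\delta$-close. The following is a form of Liao's shadowing lemma, proved with weights as in \cite{gan}.

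\begin{lemma}
\label{glue}
For every $\epsilon>0$ there are $\delta,\tau_0>0$ and a neighborhood of $X$ such that the following holds for every $Y$ in it. Consider two or three strings of duration at least $\tau_0$, where each string but the last is expanding and each string but the first is contracting. Suppose that the final point of each string $\delta$-matches the initial point of the next. Then some $Y$-segment follows the strings, after a time change with derivative $\epsilon$-close to $1$, at distance at most $\epsilon e^{-\lambda r/2}\|Y\|$. Here $r$ is the time to the nearest junction.
\end{lemma}

\begin{proof}
By submultiplicativity, averaged over the starting time, there is a constant $c$ such that on every part of a string
\begin{equation}
\label{norms}
\|\psi_t^*|E\|\leq c\exp\int s,\qquad m(\psi^*_t|F)\geq c^{-1}\exp\int w .
\end{equation}
On a string parametrized by $[0,\tau]$, define a weight $\omega$ by
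$$
\log\omega(t)=\max\Bigl\{\int_0^t(s+\lambda/2),\ -\int_t^\tau(w-\lambda/2)\Bigr\}.
$$
We omit the first term on the first string and the second term on the last. Then $s+\lambda/2\leq(\log\omega)'\leq w-\lambda/2$ almost everywhere. Moreover, $\omega\leq e^{1-\lambda r/2}$, and $1\leq\omega\leq e$ at the junctions.

Cut the strings into pieces with durations in $[\tau_0,2\tau_0]$. Consider the Poincar\'e maps between the normal discs at consecutive cuts, with lengths measured in units of $\|Y\|$. By Liao's estimates (see \cite[Section 2]{gy}), these maps are defined on a ball of uniform radius. On a smaller uniform ball they are as $C^1$-close to $\psi_t^*$ as we wish, and the transit times are as close to $t$ as we wish. This is uniform for $Y$ near $X$, since the estimates involve only a bound for $DY$ and its oscillation on small balls. At a junction we compose with the holonomy between the two discs, which is close to the identity when $\delta$ is small.

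Now measure lengths in units of $\omega\|Y\|$. If $\tau_0$ is large, (\ref{norms}) shows that the linear parts contract $E$ and expand $F$ by a large uniform factor. The remainders have small Lipschitz constants. They vanish at the origin, except at the junctions, where they have size $O(\delta)$. The contraction principle for hyperbolic sequences of maps gives an orbit of size $O(\delta)$ in these units, with zero $E$-component at the beginning and zero $F$-component at the end when these exist.
\end{proof}

We also use the periodic version of Liao's lemma, as stated in \cite[Section 2.2]{pyy}. By (\ref{norms}) it applies as follows. Consider a long segment in $C$ whose endpoints lie in a given compact set of regular points and are close enough to each other. Suppose that $s$ has average at most $-\lambda$ on each initial part and that $w$ has average at least $\lambda$ on each final part. Then the segment is followed at distance $\epsilon\|X\|$, after a time change with derivative $\epsilon$-close to $1$, by a periodic orbit {\em contained in $C$}.

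For small $\theta$, let $I_\theta$ be the open set of regular points within $\theta$ of a Lorenz-like singularity $\sigma\in C$ whose direction is within $\theta$ of a source of $S_\sigma$. Each $\sigma$ contributes two {\em sides} to $I_\theta$, one for each source. The next lemma links these sides to $O$. Closures of $I_\theta$ are taken among regular points.

\begin{lemma}
\label{ports}
Given $\delta>0$, the following hold for every small $\theta$ and some constant $c_\theta$.
\begin{enumerate}
\item[(a)] If $y\in C$, $d(y)\geq c_\theta$ and the backward orbit of $y$ leaves $B$, then there is $t\geq0$ such that $X_{[-t,0]}(y)\subset B$, $X_{-t}(y)\in I_\theta$ and
$$d(X_{-t}(y))\geq d(y)+\lambda t-c_\theta .$$
\item[(b)] Every $y\in C\cap\Cl(I_\theta)$ is $\delta$-matched by the final point of an expanding string in $B$. Its initial point belongs to a finite set, independent of $\theta$, of points whose backward orbits meet $O$. Its duration tends to infinity as $\theta\to0$, and is bounded when $d(y)$ is bounded.
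\item[(c)] Every $y\in C\cap\Cl(I_\theta)$ with $d(y)$ large is $\delta$-matched by the initial point of a contracting string in $B$. Its duration $\tau$ satisfies $\int v\leq5\lambda\tau+O(1)$. As $d(y)\to\infty$, we have $\tau\to\infty$, and the final point tends to a finite set of points whose forward orbits meet $O$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) If $d(y)$ is large, the orbit of $y$ enters $B$ near a compact subset of $C\cap W^s(\sigma)\setminus\{\sigma\}$. The orbits of this subset tend to $\sigma$ tangentially to $E^c$, uniformly. So the orbit of $y$ enters $I_\theta$ and stays there until it is very close to $\sigma$. If $y\in I_\theta$, take $t=0$. Otherwise the orbit has left $I_\theta$ before reaching $y$, at a place where the directions move almost as on $S_\sigma$. Within a time bounded in terms of $\theta$ it then enters a thin invariant cone around $E^u$. There $h>g$, so $\dot d\leq-\lambda$ up to $y$. Take $X_{-t}(y)$ just before the exit from $I_\theta$.

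(b) Only the sides which meet $C$ for every $\theta$ matter. Going backwards from points of $C$ on such a side, the direction stays near the same source. Letting $\theta\to0$, we find an orbit in $C\cap W^s(\sigma)$ which approaches $\sigma$ on that side. Approaching on a given side is an open condition in $W^s(\sigma)$, so by (G4) some orbit in $W^s(\sigma)$ does so after meeting $O$. On a tail of this orbit $w>g$. Hence every initial part of the tail is an expanding string, and its splitting tends to the one at the source. In a chart centered at $\sigma$ we have $y=A^{-1}X(y)+o(\|y\|)$. So for small $\theta$, two points on the same side of $\Cl(I_\theta)$ with the same speed are at distance at most $\delta\|X(y)\|$. We stop the tail at a point where its speed is $\|X(y)\|$.

(c) By (G4), some orbit in $W^u(\sigma)$ meets $O$. This is an open condition, so we can choose the orbit so that its direction tends to the sphere of $E^{wu}$ in the past. Fix a point $u$ on it, close to $\sigma$ and earlier than the visit to $O$. Fix also $q\in W^s(\sigma)$ whose forward orbit lies in $I_{\theta/2}$, on the side of $y$.

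The Hartman--Grobman theorem gives a continuous family of longer and longer segments in $B$, from points tending to $q$ to points tending to $u$. Their minimal speed $\varsigma$ varies continuously and tends to zero. As in (a), each of them stays in $I_\theta$ until its speed is at most $c\varsigma$, where $c$ does not depend on the segment. Choose the segment with $c\varsigma=\|X(y)\|$, and start the string at a point of this first stretch with speed $\|X(y)\|$. This point $\delta$-matches $y$, and the string is contracting because $s<-g$.

Since $h<-g$ in $I_\theta$, the string leaves $I_\theta$ within a bounded time. After a further bounded time its direction stays near $E^u$. The direction also lies in a thin cone around $E^s\oplus E^{wu}$, because this cone is backward invariant and contains the final direction. So the direction is near the sphere of $E^{wu}$, where $v\leq w+\kappa h<5\lambda$.
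\end{proof}

We can now rule out weak sets. The first step limits the orbits which can converge to them.

\begin{lemma}
\label{basin}
If $\omega(e)$ is contained in a weak set $K$, then the orbit of $e$ does not meet $O$, and $\alpha(e)$ is not a singularity of $C$.
\end{lemma}

\begin{proof}
Suppose that $e\in O$, or that $\alpha(e)=\{\sigma\}$ with $\sigma\in C$. In the second case take $e$ near $\sigma$, and use (G4) to choose $q\in W^s(\sigma)\cap O$. Take an admissible $r$ such that $K(r)$ lies in the interior of $U_K$ and misses $e$. In the second case we also ask that it misses the forward orbit of $q$.

By (G2) there are segments from $e_m\to e$ to points tending to $x$. They follow the orbit of $e$ into $K(r)$ and stay there for longer and longer times. Let $u$ be a limit of the first subsequent points at distance $r$ from $K$. The backward orbit of $u$ lies in $K(r)$, so $u$ is not periodic. This backward orbit misses $K$ and the forward orbit of $e$. In the second case it misses the whole orbit of $e$.

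Take a backward box $\Delta'\subset U_K$ at $u$, with small constant, whose closure misses $K$ and these orbits of $e$ and $q$. Fix one segment $A$ from its center to $O$. Join to $A$ the segment from $e_m$ to the center. We get $Z_m\in\SU_K$ and segments from $e_m$ to $O$. Their durations tend to infinity, and they lie in $U_K$ except for a bounded time at each end. If $e\in O$, this contradicts Lemma \ref{close}(c).

In the second case, move $e$ backwards along its orbit, extending the segments accordingly, until $e$ lies outside $A\cup\Cl(U_K)$. Take a small flow box around $e$ which misses these sets and the forward orbit of $q$, and which our segments cross only at their beginning. By the Hartman--Grobman theorem, some segment starts near $q$, follows the orbits of $q$ and $e$, and ends as near to $e$ as we wish. Fix one. It misses $\Delta'$, and for large $m$ a small perturbation in the flow box joins it to the orbit of $e_m$. Again we contradict Lemma \ref{close}(c).
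\end{proof}

\begin{proposition}
\label{noweak}
There are no weak sets.
\end{proposition}

\begin{proof}
Let $K_0$ be a weak set. Take $\ell\in(\lambda,4\lambda)$ larger than $\int w\,d\nu$ for all invariant measures $\nu$ on $K_0$. Let $\gamma_m\to C$ be periodic orbits. Their hyperbolic splittings converge to the splitting of $\hat C$, and we use them to define $w$ on $\gamma_m$.

Call a point an {\em $L$-peak} if $\int_{-t}^0(w-\ell)\geq0$ along its orbit for all $0\leq t\leq L$. For large $L$ there are no $L$-peaks near $K_0$. But $\gamma_m$ has $L$-peaks, since the average of $w$ on it is at least $\eta$. So $\gamma_m$ has a maximal open arc without $L$-peaks which contains a stay near $K_0$ of duration tending to infinity. The initial point $a_m$ of this arc is an $L$-peak.

Put $\Phi(t)=\int_0^t(w-\ell)$ along the orbit of $a_m$. For times $0\leq t\leq t'$ in the arc, the maximum of $\Phi$ on $[t-L,t']$ cannot be attained in $(t,t']$, since this would give an $L$-peak. Therefore
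\begin{equation}
\label{descent}
\Phi(t')\leq0\qquad\text{and}\qquad\Phi(t')-\Phi(t)\leq cL,
\end{equation}
where $c$ is a bound for $|w-\ell|$. Let $a_L\in\hat C$ be a limit point of $a_m$.

Suppose that $a_L$ lies over a singularity $\sigma$. The points where the arcs first leave a small ball around $\sigma$ then accumulate on some $e\in C\cap W^u(\sigma)$. The second inequality in (\ref{descent}) holds along the forward orbit of $e$. So $\omega(e)$ is weak by Lemma \ref{close}(d), which contradicts Lemma \ref{basin}. Hence $a_L$ is a regular point and an $L$-peak, and its forward orbit satisfies (\ref{descent}). In particular $\omega(a_L)$ is weak, $w(a_L)\leq\ell$, and the forward orbit of $a_L$ is a contracting string, by (E1).

Fix $\epsilon$, the corresponding $\delta$ of Lemma \ref{glue}, and a small $\theta$. We claim that $d(a_L)<c_\theta$ for all $L$. Suppose not. By Lemma \ref{basin} the backward orbit of $a_L$ leaves $B$. So Lemma \ref{ports}(a) gives an earlier point in $I_\theta$, whose forward orbit is contracting by (\ref{v}). Glue it to the string of Lemma \ref{ports}(b). For small $\theta$ the resulting orbit passes so near the initial point of that string that it meets $O$. Its $\omega$-limit set is $\omega(a_L)$, contradicting Lemma \ref{basin}.

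By the claim and (E3), the points $a_L$ stay away from the singularities. As $L\to\infty$ they accumulate on a regular point $y\in C$ whose backward orbit is an expanding string.

Take a rational $r$ with $0<r<\|X(y)\|$. For $Y\in\mathcal X^1$, let $\mathcal P(Y)$ be the set of quadruples $(p,y',E,F)$ such that:
\begin{itemize}
\item $p$ and $y'$ belong to one class of $Y$, and $\|Y(y')\|\geq r$;
\item the backward orbit of $y'$, with the splitting generated by $E\oplus F$, is an expanding string.
\end{itemize}
These conditions are closed in $(Y,p,y',E,F)$, so $\mathcal P$ is upper semicontinuous. The maps $\mathcal P$, for all integers $i,T$ and rationals $g,\theta_0,r$, are the maps meant in (G5). Since $(x,y,N^s_y,N^u_y)\in\mathcal P(X)$, every $Y$ near $X$ has a quadruple in $\mathcal P(Y)$ close to this one.

Fix $a=a_L$ close to $y$. Let $K=\omega(a)$, enlarged by the orbit of $a$ if $\alpha(a)\subset\omega(a)$. This is a weak set. Lemma \ref{exit} gives $Y$ close to $X$, in the interior of $\SU_K$, and $z\in O$ with $\alpha_Y(z)\subset K$. The forward orbit of $a$ is still a contracting string for $Y$, and $K$ is still chain transitive.

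Choose $(p,y',E,F)\in\mathcal P(Y)$ with $p\in O$ and with $y'$ $\delta$-matching $a$. Lemma \ref{glue} gives a $Y$-orbit which is backward asymptotic to the orbit of $y'$ and forward asymptotic to the orbit of $a$. So, for $Y$, we have $p\chain y''$ for every $y''\in K$. Now Lemma \ref{entry} contradicts Lemma \ref{close}(c).
\end{proof}

The next lemma adapts Liao's sifting argument \cite{liao2}. It says that an orbit which expands poorly must pass through $I_\theta$ at a time from which it contracts. Call a point of $C\cap I_\theta$ {\em good} if $\sup_{t\geq0}\int_0^t(s+\lambda)<1$ along its forward orbit.

\begin{lemma}
\label{sift}
Let $\theta$ be small. If a regular point $z\in C$ satisfies $\limsup_{t\to\infty}\frac1t\int_0^tv<3\lambda$, then its forward orbit contains a good point.
\end{lemma}

\begin{proof}
Let $\mathcal W$ be the set of counterexamples, and suppose that it is nonempty. By (E3), the set $R$ of regular points of $C$ with $d\leq c_\theta$ and $w\leq3\lambda$ is compact.

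Given $z\in\mathcal W$, write $z_t=X_t(z)$ and choose $\ell\in(\lambda,3\lambda)$ larger than the upper limit in the statement. Put
$$
\Phi(t)=\int_0^t(w-\ell),\qquad\Psi(t)=\Phi(t)-d(z_t).
$$
Then $\Psi(t)\to-\infty$. By (\ref{v}) the orbit does not converge to a singularity, so it leaves $B$ at arbitrarily large times.

We first show that, for large $t_0$,
\begin{equation}
\label{record}
\Phi(t_0)\geq\Psi(t)\ \text{ for all }t\geq t_0\quad\Longrightarrow\quad d(z_{t_0})<c_\theta .
\end{equation}
Let $t_1\geq t_0$ be the first time with $d=0$. On $[t_0,t_1)$ we have $s<-g$. For $t\geq t_1$, (E1) and (\ref{v}) give
$$
\int_{t_0}^ts\leq\int_{t_0}^{t_1}(w-g)+\int_{t_1}^t(v-g)=\Psi(t)-\Phi(t_0)+(\ell-g)(t-t_0)\leq-\lambda(t-t_0).
$$
If $d(z_{t_0})\geq c_\theta$, the point given by Lemma \ref{ports}(a) is therefore good. It lies in the forward orbit of $z$ when $t_0$ is large. This proves (\ref{record}).

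It follows that $\Phi(t)\to-\infty$. Indeed, large times at which $\Phi$ is bounded below would satisfy the hypothesis of (\ref{record}), while $d=\Phi-\Psi$ would be large. Call $t_0$ a {\em record} if $\Phi(t)\leq\Phi(t_0)$ for all $t\geq t_0$. The records form a closed unbounded set. By (\ref{record}), $z_t\in R$ for every large record $t$.

The gaps between records have unbounded lengths. Otherwise $\Phi(t')-\Phi(t)$ would be bounded above for $0\leq t\leq t'$, contradicting Lemma \ref{close}(d) and Proposition \ref{noweak}. So take gaps $(a_j,b_j)$ with $b_j-a_j\to\infty$ and $z_{a_j}\to z'\in R$. On $[a_j,b_j]$ we have $\Phi\leq\Phi(a_j)=\Phi(b_j)$. For each fixed $t\geq0$ there is a constant $c$, independent of $j$, such that
\begin{equation}
\label{later}
\int_{a_j+t}^{a_j+t+r}w\leq c+\ell r,\qquad\int_{a_j+t}^{a_j+t+r}s\leq c+(\ell-g)r\qquad(r\geq0).
\end{equation}

We check that $z'\in\mathcal W$. Along its orbit $\int_0^rv\leq\ell r+d(z')$. If $z'_t$ were good, then so would be $z_{a_j+t}$ for large $j$. This follows from continuity for bounded $r$ and from (\ref{later}) for large $r$.

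Fix a relatively open neighborhood $R'$ of $R$ in $C$ whose closure has no singularities. Call a segment in $C$ {\em balanced} if:
\begin{itemize}
\item its duration exceeds a fixed large number, and its endpoints are in $R'$;
\item the average of $s$ is less than $-\lambda$ on each initial part;
\item the average of $w$ is greater than $\lambda$ on each final part, and less than $3\lambda$ on the whole segment.
\end{itemize}
We include parts of duration zero, on which the average is the value at the endpoint. Being balanced is then an open condition, and it is preserved by concatenation.

We prove by induction on $k$ that the forward orbit of every $z\in\mathcal W$ contains $k$ consecutive balanced segments ending at a point of $R$ from which $\int_0^rw\leq3\lambda r$ for all $r\geq0$. For $k=0$ any large record will do. Suppose that the orbit of $z'$ contains $k$ such segments, ending at time $t$. For large $j$ the orbit of $z$ then contains $k$ consecutive balanced segments ending at time $a_j+t$.

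The segment $[a_j+t,b_j]$ is also balanced. On its final parts $w$ has average at least $\ell$. On the whole segment the average is at most $\ell+o(1)$, by (\ref{later}). On its initial parts $s$ has average less than $-\lambda$. For bounded durations this follows by continuity from the bound $3\lambda-g$ at $z'_t$, and for large durations from (\ref{later}). As $b_j$ is a large record, the induction is complete.

By the pigeonhole principle there are balanced segments whose endpoints are arbitrarily close. The periodic shadowing lemma gives a periodic orbit in $C$ on which $w$ has average less than $4\lambda$. This orbit is a weak set, contradicting Proposition \ref{noweak}.
\end{proof}

The last ingredient is the following.

\begin{proposition}
\label{measures}
Every regular ergodic measure $\mu$ on $C$ satisfies $\int w\,d\mu>0$.
\end{proposition}

\begin{proof}
Suppose that $\int w\,d\mu\leq0$, and let $K$ be the support of $\mu$. By Lemma \ref{close}(b), $K\cup B$ is disjoint from $\Cl(\Delta)$. We fix a small $\epsilon$, then $\delta$ as in Lemma \ref{glue}, and then a small $\theta$.

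The function $\dot d$ is bounded, and its integral vanishes by recurrence. So $\int v\,d\mu\leq0$, and a typical orbit $y_t$ satisfies $d(y_t)=o(|t|)$. Lemma \ref{sift}, applied with arbitrarily small values of $\theta$, shows that $K$ contains a Lorenz-like singularity. The backward orbit of $y$ is dense in $K$. By Lemma \ref{ports}(a) it therefore meets $I_\theta$ at arbitrarily large depths.

Given a large $H$, choose $b_0$ with $y_{b_0}\in I_\theta$ and $d(y_{b_0})\geq H$. Let $b$ maximize $d(y_t)+\lambda t/2$ among the times $t\leq b_0$ with $y_t\in\Cl(I_\theta)$. Then $d(y_b)\geq H$, and Lemma \ref{ports}(a) gives
\begin{equation}
\label{depth}
d(y_t)\leq d(y_b)+\lambda(b-t)/2+c_\theta\qquad\text{for all }t\leq b .
\end{equation}

We have $w>g$ during a time interval ending at $b$ whose length tends to infinity with $H$. On the other hand, $\int_t^b(w-\lambda)\to-\infty$ as $t\to-\infty$. Let $a'$ be the largest $t<b$ at which this integral vanishes. Then $[a',b]$ is an expanding string, and $b-a'\to\infty$ as $H\to\infty$. By (\ref{depth}), for large $H$,
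$$
\int_{a'}^bv=\lambda(b-a')+d(y_{a'})-d(y_b)<2\lambda(b-a').
$$
So the maximum of $t\mapsto\int_{a'}^t(v-2\lambda)$ on $[a',b]$ is attained at some $a<b$, and
\begin{equation}
\label{slow}
\int_a^tv\leq2\lambda(t-a)\qquad\text{for }a\leq t\leq b .
\end{equation}
In particular $v(y_a)\leq2\lambda$. By (\ref{v}) the points $y_a$ stay away from the singularities, and hence $b-a\to\infty$.

Let $H\to\infty$ along a sequence such that $y_a$ converges to a point $z$. By (\ref{slow}) and Lemma \ref{sift}, some $z_{t_0}$ with $t_0\geq0$ is good. For large $H$ we then have $y_{a+t_0}\in I_\theta$, and the string $[a+t_0,b]$ is contracting. Indeed, on its initial parts of bounded duration this follows from continuity. On the long ones it follows from (\ref{slow}) and $s\leq v-g$. The string is also expanding.

Place before it the string given by Lemma \ref{ports}(b) for $y_{a+t_0}$, whose duration is bounded independently of $H$. Place after it the string given by Lemma \ref{ports}(c) for $y_b$. Lemma \ref{glue} gives an $X$-segment which follows these three strings, and which therefore misses $\Cl(\Delta)$. Since $\theta$ is small and $H$ is large, it can be extended by a bounded time at each end so as to start and end in $O$.

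Let $\tau$ be the total duration of the strings. The depth is bounded at the two ends and changes by a bounded amount at the junctions. So (\ref{slow}) and Lemma \ref{ports}(c) give, over the three strings,
$$
\int w=\int v+O(1)\leq5\lambda\tau+O(1).
$$
By (E1) the average of $\beta$ over the strings is at most $6\lambda+o(1)$. The distance from the true segment to the strings is at most $\epsilon\|X\|$, so their directions are uniformly close. Hence the average of $\beta$ over the true segment is at most $7\lambda+o(1)$. Since $\tau\to\infty$, this contradicts Lemma \ref{close}(a).
\end{proof}

\begin{proof}[Proof of Theorem A]
Let $C$ be a class which is not contained in $D(X)$. If it is trivial, it is a hyperbolic closed orbit by (G1). Otherwise the preceding results apply, and we have already proved items (1) and (2) of Definition \ref{def}.

An ergodic measure on $\hat C$ either is supported on some $S_\sigma$, where $v>3\lambda$, or is regular. In the latter case $\int v\,d\mu=\int w\,d\mu>0$ by Proposition \ref{measures}. As $v$ is continuous and $\hat C$ is compact, there are $c,c'>0$ such that $\int_0^tv\geq ct-c'$ along every orbit of $\hat C$.

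Outside a neighborhood of the singularities, both $d$ and $\log\|X\|$ are bounded. So if $y,X_t(y)\in C$ lie outside such a neighborhood, (\ref{norms}) gives $m(\psi_t|N^u_y)\geq c''e^{ct}$ for some constant $c''>0$. The same argument for $-X$ gives the contraction of $N^s$. Thus $C$ is multi-singular hyperbolic.

Conversely, let $C$ be multi-singular hyperbolic. Consider periodic orbits through points tending to $C$. Their Hausdorff limits are chain transitive and meet $C$, so they are contained in $C$. If $C$ is a hyperbolic closed orbit, the periodic orbits eventually coincide with it. Otherwise they eventually have index $\dim N^s$, because the maximal invariant set in a neighborhood of $C$ is multi-singular hyperbolic with the same index \cite[Theorems A and B]{clyz}. In both cases $C\cap D(X)=\emptyset$.
\end{proof}

\begin{proof}[Proof of Theorem B]
We can assume that $C$ is nontrivial. By Theorem A it is multi-singular hyperbolic, with $1\leq i\leq n-2$. Its Lorenz-like singularities have index $i+1$, and the reverse ones have index $i$. If at most one type occurs, then $C$ is hyperbolic or sectional-hyperbolic up to flow-reversing \cite[Theorem C]{clyz}.

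Suppose that both types occur and that some singularity of $C$ has codimension one. Reversing time if necessary, it has index $n-1$. Generically, a nontrivial class containing such a singularity is Lyapunov stable (see \cite{gy} and \cite[Section 1.2]{lpyyz}). It then contains the unstable manifolds of all its singularities. This contradicts $W^{uu}(\sigma)\cap C=\{\sigma\}$ at a reverse Lorenz-like singularity $\sigma$.

Finally, if $n\leq4$, one of the indices $i$, $i+1$ equals $1$ or $n-1$. And by (G2), every singularity of $C$ is accumulated by periodic orbits. So the exception cannot occur under either of the two stated hypotheses.
\end{proof}

\end{document}
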